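\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Reliable Computation under Arbitrary Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies von Neumann's problem of computing with noisy gates when the noise is an arbitrary finite channel. We show that, for every strictly positive channel, formulas that can denoise two states can compute every function reliably. In particular, for $q$-ary symmetric noise, computation is possible up to the denoising threshold of the plurality gate, as conjectured by Tan, Ho, and Chuang. We also prove a converse to the Evans--Schulman bound for all finite channels: if the noise has contraction coefficient $\eta$, the least fan-in that permits reliable computation lies between $1/\eta$ and $\lceil 8/\eta\rceil$. For $q$-ary symmetric noise and fan-in $k$, the critical signal strength is asymptotic to $\sqrt{\pi/(qk)}$ when $k\gg q$ and to $1/k$ when $q\gg k$.
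\end{abstract}

\section{Introduction}

Every physical gate fails some of the time. Since \citet{vN}, it has been known that failures need not accumulate, provided that computation alternates with restoration and the noise is weak enough. For formulas whose gates flip their output bit independently, the largest tolerable noise is known exactly at fan-in two \citep{EP,Unger} and at every odd fan-in \citep{HW,ES03}.

Much less is known for other kinds of noise. \citet{THC} consider gates over an alphabet of size $q$ whose output is replaced, with probability $\varepsilon$, by a uniformly chosen wrong symbol. They distinguish two thresholds. Below the \emph{denoising} threshold, a restoring gate can keep several states apart. Below the \emph{computation} threshold, one can also perform logic on those states. They conjecture that computation is possible up to the denoising threshold of the $k$-input plurality gate. They prove this for $k=3$ and prime $q$, and asymptotically for large $k$. The difficulty is that states near the threshold can be almost indistinguishable, so a logic gate applied to them need not land in the right basin of attraction.

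Our first result removes this difficulty for every strictly positive channel (Theorem~\ref{thm:equiv}). A denoiser exists exactly when an amplification rate $\Lambda$ exceeds one. In that case every function can be computed reliably, while for $\Lambda<1$ reliable computation is impossible. The construction adds only deterministic gates with at most two inputs to an amplifier. It proves the conjecture for all $q\ge3$ and all odd $k$, with these gates doing the logic (Corollary~\ref{cor:plurality}).

Our second result determines, up to an absolute constant, how much fan-in a given kind of noise requires (Theorem~\ref{thm:fanin}). The argument of \citet{ES99} shows that the fan-in must be at least $1/\eta$, where $\eta$ is the contraction coefficient of the channel. We show that $\lceil 8/\eta\rceil$ always suffices, whatever the alphabets and with no symmetry assumption. When all likelihood ratios are close to one, the required fan-in is asymptotic to $\pi/(2\eta)$.

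Together these results locate the threshold for $q$-ary symmetric noise (Theorem~\ref{thm:qary}). For three-input gates, the noise level $(q-1)/(q(q+1))$ of \citet{THC} tends to zero as $q$ grows. We show that the true threshold tends to $2/3$.

\subsection{Related Literature}

The closest work is \citet{THC}, whose ternary example introduces the use of a spare symbol to signal errors. We use that idea in Section~\ref{sec:example} and for large alphabets. \citet{SWH} prove that amplification and reliable computation are equivalent for Boolean circuit classes that contain a noisy negation and are closed under random mixtures. Our Proposition~\ref{prop:compute} is a counterpart for general alphabets that needs no mixtures. To avoid them, we manufacture biased coins from the noise, as \citet{EP} do for the NAND gate. The study of amplification through fixed points goes back to \citet{vN} and \citet{MS}.

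On the negative side, we use the deep-variable argument of \citet{Pip} and the information bound of \citet{ES99}, which \citet{PW} extend to general channels. \citet{LLMS} give further impossibility bounds for noisy $q$-ary gates. For bit flips, the constant $\pi/2$ follows from the exact thresholds of \citet{ES03}. The rate $\Lambda$ is modeled on the joint spectral radius of \citet{RS}.

Section~\ref{sec:example} works through an example, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states the results, Section~\ref{sec:discussion} discusses their scope, and Section~\ref{sec:conclusion} concludes. Proofs are in the appendix.

\section{Motivating Example}\label{sec:example}

\subsection{Amplification}

Let $q\ge3$. The $q$-ary symmetric channel of \emph{strength} $\gamma\in(0,1)$ keeps its input with probability $\gamma$ and otherwise draws a uniform symbol. Its error probability is $\varepsilon=(1-\gamma)(q-1)/q$.

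Give two symbols the values $+1$ and $-1$, and give all others the value $0$. Consider the two-input gate that outputs the sign of the sum of its inputs. Suppose the inputs are independent and equal $\pm1$ with probabilities $m\pm x/2$. After the gate and the noise, the parameters become
\[
 x'=2\gamma(1-m)x,\qquad m'=\frac{1-\gamma}{q}+\gamma\Big(2m-3m^2+\frac{x^2}{4}\Big).
\]
There is one fixed point with $x=0$ and $m>0$. It amplifies small values of $x$ when $m<1-1/(2\gamma)$. Substituting this bound into the equation for $m$ gives the condition
\begin{equation}\label{eq:example}
 \gamma>\frac12+\frac1{2\sqrt{q+1}}.
\end{equation}
For $q=3$ this is the bound $\varepsilon<1/6$ of \citet{THC}. For $q=7$ it allows $\varepsilon=0.277$, whereas their bound for three-input plurality is about $0.107$.

\subsection{From Amplification to Logic}

Under \eqref{eq:example} there are two further fixed points, with
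\[
 x^2=\frac{(q+1)(2\gamma-1)^2-1}{q\gamma^2}.
\]
They merge at the threshold, so close to it a single sample says almost nothing about which state it came from.

We therefore compute on probabilities instead of samples. By combining independent copies of its inputs, a noisy formula can make its output probability follow any prescribed polynomial in the input probabilities. The cost is that the polynomial is multiplied by a very small constant. If this faint signal is centered at a repelling fixed point, iteration restores it to constant size, with a distortion that converges to a fixed analytic function. We choose a polynomial that performs a NAND and is flat at the logical states. The restored signal is then accurate enough to be used again.

\section{Model}\label{sec:model}

\subsection{Preliminaries}

Let $A$ and $B$ be finite sets, and write $\Delta(\cdot)$ for the set of probability laws. The noise is a channel $W:A\to\Delta(B)$ whose rows $W_a$ are not all equal. We call $W$ \emph{positive} if $w:=\min_{a,b}W_a(b)>0$. Let $\tau$ be the largest total variation distance between two rows.

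A \emph{formula of fan-in $k\ge2$} is a finite rooted tree in which each node has at most $k$ children and carries a value in $A$. A leaf carries a constant or a function of one input variable. Each node sends its value through an independent copy of $W$. An internal node with $j$ children applies a gate $g:B^j\to A$ to the symbols it receives. The output is the root's value after passing through $W$.\footnote{For $A=B$ this is the usual model of noisy gates, with each leaf viewed as a noisy gate on one clean input. Letting all gates read clean inputs changes none of our results, because the negative proofs use only the nodes above a fixed depth.} Gates are deterministic unless we call them randomized.

\begin{definition}[Reliability]
The pair $(W,k)$ is reliable if there are $E\subseteq B$ and $r_0<r_1$ with the following property. Every Boolean function $f$, on any number of variables, has a formula whose output lies in $E$ with probability at most $r_0$ when $f=0$ and at least $r_1$ when $f=1$. We write $k^*(W)$ for the least such $k$.
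\end{definition}

The \emph{contraction coefficient} $\eta(W)$ is the least $\eta$ such that $I(U;Y)\le\eta I(U;X)$ for every Markov chain $U\to X\to Y$ whose second step is $W$. \citet{OP} show that
\begin{equation}\label{eq:eta}
 \eta(W)=\max_{a,a'\in A}\ \sup_{0<p<1}\ p(1-p)\sum_b\frac{(W_a(b)-W_{a'}(b))^2}{pW_a(b)+(1-p)W_{a'}(b)},
\end{equation}
where terms of the form $0/0$ are omitted.

\subsection{Denoisers and Amplifiers}

Give the variable leaves of a formula independent values with a common law $\nu$. The law of the root's value is then a polynomial function of $\nu$, which maps $\Delta(A)$ to itself.

\begin{definition}[Denoiser]
A denoiser is a formula whose map has two distinct attracting fixed points. A fixed point is attracting if all orbits that start in some neighborhood of it in $\Delta(A)$ converge to it.
\end{definition}

Fix two symbols $a_0,a_1\in A$. A node has \emph{bias} $p$ if it equals $a_1$ with probability $p$ and $a_0$ otherwise.

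\begin{definition}[Amplifier]
An amplifier is a formula, possibly with randomized gates, such that for some $a_0,a_1$, independent variable leaves of bias $p$ give a root of bias $h(p)$, where $h(p^*)=p^*$ and $|h'(p^*)|>1$ for some $p^*\in(0,1)$.
\end{definition}

\subsection{The Amplification Rate}

Fix a formula, independent laws for its leaves, and a \emph{test} $\psi:A\to[0,1]$. For a node $v$, let $\psi_v(a)$ be the expectation of $\psi$ at the root when the value of $v$ is forced to be $a$. Write $\osc\psi_v=\max\psi_v-\min\psi_v$. If the laws $\nu_v$ of the leaves depend on a parameter $t$, then multilinearity gives
\begin{equation}\label{eq:derivative}
 \frac{d}{dt}\,\E\,\psi(\text{root})=\sum_{\text{leaves }v}\ \sum_a\psi_v(a)\,\frac{d\nu_v(a)}{dt}.
\end{equation}
Let $G_d$ be the maximum of $\sum_{\text{leaves }v}\osc\psi_v$ over all gates, leaf laws, and tests on the complete $k$-ary tree of depth $d$.

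\begin{lemma}\label{lem:gain}
In any formula of fan-in $k$, even with randomized gates, the sum of $\osc\psi_v$ over the nodes at depth $d$ is at most $G_d$. Moreover, $G_{d+e}\le G_dG_e$.
\end{lemma}
\begin{proof}
See Appendix~\ref{pf:gain}.
\end{proof}

The \emph{amplification rate} is therefore well defined:
\[
 \Lambda=\Lambda(W,k):=\lim_{d\to\infty}G_d^{1/d}=\inf_{d\ge1}G_d^{1/d}.
\]

\section{Theoretical Results}\label{sec:results}

\subsection{Denoising Suffices for Computation}

The main construction applies to every channel, and its formulas are deterministic even if the amplifier is randomized.

\begin{proposition}\label{prop:compute}
If there is an amplifier of fan-in $k$, then $(W,k)$ is reliable.
\end{proposition}
\begin{proof}
See Appendix~\ref{pf:compute}.
\end{proof}

For positive channels, any formula that is sensitive enough to its leaves can be turned into an amplifier. This yields the following characterization.

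\begin{theorem}\label{thm:equiv}
Let $W$ be positive and $k\ge2$. The following are equivalent:
\begin{enumerate}
 \item There is a denoiser of fan-in $k$.
 \item There is an amplifier of fan-in $k$.
 \item $\Lambda>1$.
 \item $G_d>2k/(\tau w^k)$ for some $d\ge1$.
\end{enumerate}
If these conditions hold, then $(W,k)$ is reliable. If $\Lambda<1$, it is not.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:equiv}.
\end{proof}

\subsection{The Required Fan-In}

The rate $\Lambda$ involves trees of every depth. The next result shows that a single use of the channel already determines the required fan-in up to a constant factor.

\begin{theorem}\label{thm:fanin}
Let $\eta=\eta(W)$.
\begin{enumerate}
 \item For every channel, $1/\eta\le k^*(W)\le\lceil 8/\eta\rceil$.
 \item Suppose $W_a(b)\le(1+\delta)W_{a'}(b)$ for all $a,a',b$, where $\delta\le1$. Then $(W,k)$ is reliable if $k\eta>\frac\pi2(1+\delta)^3$, and it is not reliable if $k\eta<\frac\pi2(1+\delta)^{-3}$.
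\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:fanin}.
\end{proof}

Both positive statements use one amplifying gate, which adds up the likelihood scores of its inputs and compares the total with its median. This gate outputs only two symbols, however large $A$ is.

\subsection{Symmetric Noise}

Now let $A=B=[q]:=\{0,\dots,q-1\}$, with symmetric noise of strength $\gamma$. Here we ask for the output symbol itself to be correct. Say that \emph{$q$-ary computation is possible} if there is $c>0$ such that, for every $n$, every $f:[q]^n\to[q]$ has a formula that outputs $f(x)$ with probability at least $1/q+c$ on every input $x$.

\begin{theorem}\label{thm:qary}
For $q\ge3$ and $k\ge2$, there is a threshold $\gamma^*=\gamma^*(q,k)\in(0,1)$ with the following properties.
\begin{enumerate}
 \item If $\gamma>\gamma^*$, then a denoiser exists, $(W,k)$ is reliable, and $q$-ary computation is possible. If $\gamma<\gamma^*$, all three statements fail.
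 \item Up to absolute constant factors, $\gamma^*$ equals $\max\{1/k,\,1/\sqrt{qk}\}$.
 \item $\gamma^*\sim\sqrt{\pi/(qk)}$ as $k/q\to\infty$, and $\gamma^*\sim1/k$ as $q/k\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:qary}.
\end{proof}

Let $u$ be the uniform law on $[q]$ and $e_a$ the point mass at $a$. The noiseless $k$-input plurality gate, with ties resolved in favor of the earliest input, preserves the line $u+t(e_0-u)$. Let $C_{q,k}$ be the derivative of its action on $t$ at $t=0$. The denoising threshold of \citet{THC} is $\frac{q-1}{q}(1-1/C_{q,k})$.

\begin{corollary}\label{cor:plurality}
Let $q\ge3$ and let $k\ge3$ be odd. If $0<\varepsilon<\frac{q-1}{q}(1-1/C_{q,k})$, then $q$-ary computation is possible using only $k$-input plurality gates and gates with at most two inputs.
\end{corollary}
\begin{proof}
See Appendix~\ref{pf:plurality}.
\end{proof}

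\section{Discussion}\label{sec:discussion}

\subsection{Computing the Threshold}

The quantity maximized in $G_d$ is convex in the test and in each leaf law separately. Its maximum is therefore attained at a $\{0,1\}$-valued test and constant leaves, and can be found by finite enumeration. For rational $\gamma\ne\gamma^*$, some $d$ either satisfies condition~4 of Theorem~\ref{thm:equiv} or has $G_d<1$, and this tells us on which side of $\gamma^*$ we are. Running the enumeration at two values of $\gamma$ in parallel, and repeatedly trisecting, computes $\gamma^*(q,k)$ to any precision. We make no claim of efficiency.

\subsection{Circuits}

The necessary condition $k\eta\ge1$ also holds for circuits, in which a gate's output may be reused \citep{ES99,PW}. By Theorem~\ref{thm:fanin}, reuse can thus lower the required fan-in by at most a constant factor, for any noise. By Theorem~\ref{thm:qary}, it gives no first-order improvement for symmetric noise when $q\gg k$.

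\subsection{Limitations}

\citet{THC} perform logic with modular addition and multiplication. We use other two-input gates and do not show that their particular gates suffice. As in \citet{EP}, our formulas depend on the exact channel. We do not decide reliability at $\Lambda=1$, and the constant $8$ is not optimized. We also give no closed form for $\gamma^*(q,k)$ at fixed $q$ and $k$. In particular, we do not determine whether $\varepsilon=1/6$ is optimal for $q=3$ and $k=2$.

\section{Conclusion}\label{sec:conclusion}

For formulas with positive noise, the ability to restore two states already gives the ability to compute. Von Neumann's problem then becomes a question about amplification, which the contraction coefficient answers up to a constant factor for every finite channel. For $q$-ary symmetric noise, denoising and computation share one threshold, and we have found its asymptotics for both large fan-in and large alphabets.

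\appendix

\section{Omitted Proofs}

We repeatedly use the fact that a randomized gate is a mixture of deterministic gates. A formula with randomized gates is therefore a mixture of deterministic formulas on the same tree.

\subsection{Proof of Lemma~\ref{lem:gain}}\label{pf:gain}

The values at depth $d$ are independent, so we may cut the tree there and treat them as leaves. Replace each shallower leaf by a randomized gate that ignores its inputs, and add ignored children until the tree is complete. Since oscillation is convex, the sum is at most its value for some deterministic choice of gates, which is at most $G_d$.

For the second claim, take a node $v$ at depth $d$. The function $\psi_v$ is a constant plus $\osc\psi_v$ times a test. Hence the nodes $e$ levels below $v$ have total oscillation at most $G_e\osc\psi_v$. Summing over $v$ completes the proof. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:compute}}\label{pf:compute}

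If $\tau=1$, two rows have disjoint supports, and bits can be transmitted without error. So assume $\tau<1$.

Let $a_0,a_1,h,p^*$ come from the amplifier. Its root is not a leaf, and $W_{a_0}\ne W_{a_1}$ because $h$ is not constant. Choose $E\subseteq B$ with $W_{a_1}(E)>W_{a_0}(E)$. When a node of bias $p$ is transmitted, the indicator that the received symbol lies in $E$ has mean
\[
 L(p)=\alpha+\beta p,\qquad \alpha=W_{a_0}(E),\quad 0<\beta<1.
\]
We may assume $\alpha>0$, since otherwise we can exchange $a_0$ with $a_1$ and $E$ with its complement.

A formula \emph{realizes} $F:[0,1]^r\to[0,1]$ if its variable leaves are divided into $r$ types, and independent leaves of bias $p_i$ for type $i$ give a root of bias $F(p_1,\dots,p_r)$. Realized functions are polynomials. They are closed under composition, because each leaf can be replaced by its own copy of a formula. Copying, negating, or multiplying the received indicators shows that, if $F$ and $\tilde F$ are realized, then so are
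\begin{equation}\label{eq:ops}
 L(F),\qquad 1-L(F),\qquad L(F)L(\tilde F).
\end{equation}

\begin{lemma}\label{lem:coins}
There is a nonempty open interval $J\subseteq(0,1)$ in which the biases of deterministic formulas with only constant leaves are dense.
\end{lemma}
\begin{proof}
Choose $I=[p^*-c,p^*+c]\subseteq(0,1)$ on which $|h'|>1$. Then $h(I)\supseteq I$, so the iterate $h^n$ has oscillation at least $2c$. The $n$-fold amplifier is a mixture of deterministic formulas, and one of them must realize a function with oscillation at least $2c$. Each value of that function is an average over assignments of $a_0,a_1$ to the variable leaves. Hence two such assignments give biases that differ by at least $2c$.

Pass from one assignment to the other by changing one leaf at a time. Each variable leaf has depth at least $n$, and each transmission contracts total variation by a factor $\tau$. Every step therefore changes the bias by at most $\tau^n$. So the attainable biases are $\tau^n$-dense in an interval of length $2c$. A subsequence of these intervals converges, and we take $J$ to be the interior of the limit.
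\end{proof}

A \emph{coin} is a leaf with a fixed bias in $J$. A realized polynomial depends continuously on the biases of its coins. By Lemma~\ref{lem:coins}, any function realized by a deterministic formula with coins is thus a $C^1$ limit of functions realized without coins. We allow coins until the last step of the proof.

\begin{lemma}\label{lem:affine}
There are $p_0\in(0,1)$ and $\sigma_0>0$ such that the map $p\mapsto p_0+\sigma(p-y)$ is realized with coins whenever $y\in[0,1]$ and $0<|\sigma|\le\sigma_0$.
\end{lemma}
\begin{proof}
The map $L$ is a contraction with fixed point $\bar p=\alpha/(1-\beta)>0$. Fix $t_0\in J$ and put $p_0=L(t_0)\bar p$. Choose $j$ so large that, for every $z\in L^j([0,1])$, the solution $t$ of $L(t)L(z)=p_0$ lies in $J$.

Fix $s_1<s_2$ in $J$. For $s\in[s_1,s_2]$ and $n\ge1$, apply the following maps in order:
\begin{enumerate}
 \item $L$ or $1-L$, according to the sign of $\sigma$;
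 \item $n$ copies of $z\mapsto L(s)L(z)$;
 \item $j$ copies of $L$;
 \item $z\mapsto L(t)L(z)$, with $t\in J$ chosen so that the whole chain sends $y$ to $p_0$.
\end{enumerate}
The chain is affine, and it is realized by \eqref{eq:ops}. Its slope has absolute value $\beta^{j+2}(\beta L(s))^nL(t)$. Here $t$ is continuous in $s$, and $\alpha\le L(t)\le1$. As $s$ varies, the absolute slope therefore covers the interval
\[
 \big[\,\beta^{j+2}(\beta L(s_1))^n,\ \alpha\beta^{j+2}(\beta L(s_2))^n\,\big].
\]
These intervals do not depend on $y$. Since $L(s_1)<L(s_2)$, for large $n$ they are nonempty and consecutive ones overlap. Their union contains some $(0,\sigma_0]$.
\end{proof}

\begin{lemma}\label{lem:poly}
For every real polynomial $P(p_1,\dots,p_r)$ there is a polynomial $R$ such that
\[
 p_0+\zeta P(p)+\zeta^2R(p,\zeta)
\]
is realized with coins for all sufficiently small $\zeta\ne0$.
\end{lemma}
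\begin{proof}
Let $\mathcal V$ be the set of polynomials with this property. Lemma~\ref{lem:affine} with $y=0$ shows that $\mathcal V$ contains every realized function, including $0$, $1$, and the coordinates. Rescaling $\zeta$ shows that $\mathcal V$ is closed under scalar multiplication.

Let $P,\tilde P\in\mathcal V$ and put $\ell=L(p_0)$. The last operation in \eqref{eq:ops} gives $\ell^2+\beta\ell\zeta(P+\tilde P)$ plus $\zeta^2$ times a polynomial. Apply Lemma~\ref{lem:affine} with $y=\ell^2$ and $\sigma=\sigma_0$, and then rescale $\zeta$. This shows that $P+\tilde P\in\mathcal V$.

Thus $\mathcal V$ contains the linear span of the realized functions. This span is closed under products, since
\[
 \beta^2F\tilde F=L(F)L(\tilde F)-\alpha\beta(F+\tilde F)-\alpha^2.
\]
It therefore contains all polynomials.
\end{proof}

\begin{lemma}\label{lem:limit}
There is an entire function $\Psi$, real on the real line, with $\Psi(0)=p_0$ and $\Psi'(0)=1$, such that for every real polynomial $P$, the function $\Psi\circ P$ is a limit in $C^1([0,1]^r)$ of functions realized by deterministic formulas without coins.
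\end{lemma}
\begin{proof}
We first build a deterministic amplifier at $p_0$. Let $X$ be the indicator received from a leaf of bias $p$. For small $c>0$, a randomized gate can output $a_1$ with probability $p^*+c(X-L(p_0))$. Following this gate by $n$ copies of the amplifier gives a function with derivative $c\beta h'(p^*)^n$ at $p_0$. For large $n$, some deterministic formula in the mixture therefore realizes a function $F$ with $|F'(p_0)|>1/\sigma_0$. By Lemma~\ref{lem:affine},
\[
 H:=p_0+\sigma_0\big(F-F(p_0)\big)
\]
is realized with coins. It is a polynomial with $H(p_0)=p_0$, and $\lambda:=H'(p_0)$ satisfies $|\lambda|>1$.

The linearization theorem of Koenigs and Poincar\'e gives an entire function $\Psi$ with $\Psi(0)=p_0$, $\Psi'(0)=1$, and $H(\Psi(z))=\Psi(\lambda z)$ \citep[\S8]{Milnor}. Using the local inverse of $\Psi$ at $p_0$,
\[
 H^n(p_0+\lambda^{-n}z)=\Psi\big(\lambda^n\Psi^{-1}(p_0+\lambda^{-n}z)\big)\longrightarrow\Psi(z)
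\]
locally uniformly on $\mathbb C$. The derivatives converge as well, and $\Psi$ is real on the real line. Compose $H^n$ with the formula of Lemma~\ref{lem:poly} for $\zeta=\lambda^{-n}$. The result converges to $\Psi\circ P$ in $C^1$. Finally, remove the coins by Lemma~\ref{lem:coins}.
\end{proof}

We can now compute. Fix a small $c>0$, so that $\xi_0=\Psi(0)$ and $\xi_1=\Psi(c)$ satisfy $0<\xi_0<\xi_1<1$. These biases are the logical states. Put
\[
 x(p)=\frac{p-\xi_0}{\xi_1-\xi_0},\qquad M(z)=3z^2-2z^3.
\]
The majority polynomial $M$ fixes $0$ and $1$ and has zero derivative at both. Hence
\[
 N(p,p')=\Psi\Big(c\,M\big(1-x(p)x(p')\big)\Big)
\]
takes the value $\xi_{1-ij}$ at $(\xi_i,\xi_j)$ and has zero gradient there. For all small $\rho>0$, it sends arguments within $\rho$ of $\xi_i$ and $\xi_j$ to within $\rho/2$ of $\xi_{1-ij}$. By Lemma~\ref{lem:limit}, some deterministic formula is uniformly within $\rho/2$ of $N$. This formula acts as a NAND gate on the $\rho$-neighborhoods of $\xi_0$ and $\xi_1$. Likewise, a formula within $\rho$ of $\Psi(cp)$ converts an input bit $i$ into a bias within $\rho$ of $\xi_i$.

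Every Boolean function $f$ has a NAND formula. Substituting the two formulas above into it gives a root whose bias is within $\rho$ of $\xi_{f(x)}$ on every input $x$. Here $\rho$ can be arbitrarily small, while $\xi_0$ and $\xi_1$ depend on neither $\rho$ nor $f$. For $2\rho<\xi_1-\xi_0$, reliability follows with $r_0=L(\xi_0+\rho)$ and $r_1=L(\xi_1-\rho)$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:equiv}}\label{pf:equiv}

\begin{lemma}\label{lem:return}
Let $W$ be positive. Consider a formula, a test $\psi$, and leaf laws $\nu_v$ whose nonzero masses are all at least $w^k$. Let $o_v$ be the oscillation of $\psi_v$ on the support of $\nu_v$. If $\sum_vo_v>2/(\tau w^k)$, then there is an amplifier.
\end{lemma}
\begin{proof}
Choose $a_0,a_1,E$ with $W_{a_1}(E)-W_{a_0}(E)=\tau$, and let $L(p)=W_{a_0}(E)+\tau p$. Let $b_v^+$ and $b_v^-$ maximize and minimize $\psi_v$ on the support of $\nu_v$. Replace leaf $v$ by a randomized gate that receives the indicator $X$ of $E$ from a new leaf of bias $p$ and outputs a symbol with law
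\[
 \nu_v+w^k\big(X-L(1/2)\big)\big(e_{b_v^+}-e_{b_v^-}\big),
\]
where $e_b$ is the point mass at $b$. This is a probability law, and at $p=1/2$ its average is $\nu_v$. By \eqref{eq:derivative}, the expectation of $\psi$ at the root has derivative $\tau w^k\sum_vo_v>2$ at $p=1/2$. Let $\bar\psi$ be its value there.

Modify the root gate so that, where it would have output $a$, it outputs $a_1$ with probability $(1+\psi(a)-\bar\psi)/2$ and $a_0$ otherwise. The resulting map has $h(1/2)=1/2$ and $h'(1/2)>1$.
\end{proof}

Whatever the laws of its children, a deterministic gate takes each value in its range with probability at least $w^k$. We use this in the next two implications.

$(4\Rightarrow2)$ Take a tree that attains $G_d$, and cut it at depth $d-1$. The nodes $v$ at that depth have laws as in Lemma~\ref{lem:return}. Each of the $k$ children of $v$ has oscillation at most $o_v$. Thus $\sum_vo_v\ge G_d/k$, and the lemma applies.

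$(1\Rightarrow2)$ Let $\Phi$ be the map of a denoiser, with attracting fixed points $\nu^0$ and $\nu^1$. Put $\nu^t=(1-t)\nu^0+t\nu^1$. The root is not a leaf, and both fixed points are output laws of its gate. So every $\nu^t$ is supported on the range of that gate, with masses at least $w^k$.

The set of $t\in[0,1]$ with $\Phi^n(\nu^t)\to\nu^0$ is relatively open, contains $0$, and omits $1$. If the maps $t\mapsto\Phi^n(\nu^t)$ were uniformly Lipschitz, this set would also be closed, which is impossible. Their derivatives are therefore unbounded. By \eqref{eq:derivative}, the hypothesis of Lemma~\ref{lem:return} holds for some iterate, some $t$, and the indicator test of some symbol.

$(2\Rightarrow1)$ Positivity gives $\tau<1$, so Lemma~\ref{lem:limit} applies. The function $\Psi(cM(x(p)))$ fixes $\xi_0$ and $\xi_1$ with zero derivative. A deterministic formula that is close enough to it in $C^1$ contracts a small interval around each $\xi_i$ into its interior. It thus has an attracting fixed point in each interval. Its map on $\Delta(A)$ is continuous and takes values in the laws on $\{a_0,a_1\}$, so these points are also attracting in $\Delta(A)$.

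$(2\Rightarrow3)$ Let the amplifier have depth $D$. Applying \eqref{eq:derivative} and Lemma~\ref{lem:gain} to its $n$-fold iterate gives
\[
 |h'(p^*)|^n\le\sum_{d\le nD}G_d.
\]
If $\Lambda\le1$, the right side is $e^{o(n)}$, a contradiction.

$(3\Rightarrow4)$ This follows from $G_d\ge\Lambda^d$.

Under these conditions, reliability follows from Proposition~\ref{prop:compute}.

Now let $\Lambda<1$, and consider any formula for the parity of $k^d$ variables. Fewer than $k^d$ leaves have depth less than $d$, so some variable occurs only at depth $d$ or more. Changing this variable changes only the laws of the nodes at depth $d$ and below. Cut the tree at depth $d$ and interpolate the laws there linearly. By \eqref{eq:derivative} and Lemma~\ref{lem:gain}, the probability of any output event changes by at most $G_d$. Since $G_d\to0$, the pair $(W,k)$ is not reliable. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:fanin}}\label{pf:fanin}

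\paragraph{Part 1, lower bound.} We recall the argument of \citet{Pip} and \citet{ES99}. In a formula for the parity of $k^d$ variables, choose a variable that occurs only at depth $d$ or more. Make it a uniform bit $U$ and fix the others. The symbols received by a gate are independent given $U$. Hence the value $X_v$ of an internal node satisfies
\[
 I(U;X_v)\le\eta\sum_{\text{children }v'}I(U;X_{v'}).
\]
The output thus carries at most $(k\eta)^d$ bits of information about $U$. Reliability requires $k\eta\ge1$.

\paragraph{Part 1, upper bound.} Let $a_0,a_1$ attain the maximum in \eqref{eq:eta}, and write $W_0,W_1$ for their rows. Put
\[
 \mu=\frac{W_0+W_1}{2},\qquad S=\frac{W_1-W_0}{W_1+W_0},\qquad \theta=\E_\mu S^2.
\]
Then $|S|\le1$ and $\E_\mu S=0$. Since $pW_1+(1-p)W_0\ge p(1-p)(W_0+W_1)$, equation \eqref{eq:eta} gives $\eta\le2\theta$.

A node of bias $p$ is received with law $\mu\cdot(1+(2p-1)S)$. Let $T=\sum_{i=1}^kS(Y_i)$, where the $Y_i$ are independent with law $\mu$, and let $m$ be a median of $T$. Define a gate that outputs $a_1$ with probability $g$, and $a_0$ otherwise. Take $g=1$ on $\{T>m\}$ and $g=0$ on $\{T<m\}$, and choose $g$ on $\{T=m\}$ so that $\E g=1/2$. Then $h(1/2)=1/2$ and
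\begin{equation}\label{eq:median}
 h'(1/2)=2\,\E[gT]=\E[(2g-1)(T-m)]=\E|T-m|.
\end{equation}

Suppose $k\ge8/\eta$, so that $s:=k\theta\ge4$. We have $\E T^2=s$, $|\E T^3|\le s$, and $\E T^4\le3s^2+s$. H\"older's inequality gives
\[
 (\E|T-m|)^2\ge\frac{(\E(T-m)^2)^3}{\E(T-m)^4}\ge\frac{(s+m^2)^3}{3s^2+s+4|m|s+6m^2s+m^4}.
\]
The last numerator exceeds the last denominator by at least
\[
 s\big[(s^2-3s-1)-4|m|+(3s-6)m^2\big]\ge s\big[3-4|m|+6m^2\big]>0.
\]
So the gate is an amplifier, and Proposition~\ref{prop:compute} applies.

\paragraph{Part 2.} We use the mean central limit theorem of \citet{Gold}. If $T$ is a sum of independent centered variables $X_i$ with total variance $\sigma^2>0$, and $Z$ is standard normal, then the Wasserstein-1 distance between $T$ and $\sigma Z$ is at most $\sum_i\E|X_i|^3/\sigma^2$. In particular, this distance is at most $\delta$ when all $|X_i|\le\delta$.

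Discard the symbols of $B$ that never occur. Any two mixtures of rows are then within a factor $1+\delta$ of each other. In the notation above, this gives $|S|\le\delta$ and $\eta\le(1+\delta)\theta$. Since $\E|\sigma Z-m|\ge\sigma\sqrt{2/\pi}$, equation \eqref{eq:median} yields
\[
 h'(1/2)\ge\sqrt{\frac{2k\eta}{\pi(1+\delta)}}-\delta.
\]
This exceeds one when $k\eta>\frac\pi2(1+\delta)^3$.

For the converse we bound $G_1$. Fix a gate, a test, and leaf laws. Let $Y_i$ be the received symbols, with laws $\mu_i$, and let $F\in[0,1]$ be the value of the test at the root. If $\psi_i$ attains its maximum at $a_i$ and its minimum at $a_i'$, then
\[
 \osc\psi_i=\E[F\,S_i(Y_i)],\qquad S_i=\frac{W_{a_i}-W_{a_i'}}{\mu_i}.
\]
The variables $S_i(Y_i)$ are independent, centered, and bounded by $\delta$. By \eqref{eq:eta} at $p=1/2$, each has variance at most $4(1+\delta)\eta$. Therefore
\[
 \sum_i\osc\psi_i\le\frac12\,\E\Big|\sum_iS_i(Y_i)\Big|\le\sqrt{\frac{2(1+\delta)k\eta}{\pi}}+\frac\delta2.
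\]
If $k\eta<\frac\pi2(1+\delta)^{-3}$, the right side is less than $1/(1+\delta)+\delta/2\le1$. Then $\Lambda\le G_1<1$, and Theorem~\ref{thm:equiv} applies. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:qary}}\label{pf:qary}

Write $\Lambda(\gamma)$ and $G_d(\gamma)$ for the quantities at strength $\gamma$.

\begin{lemma}\label{lem:monotone}
$\Lambda(\gamma)$ is strictly increasing on $(0,1)$.
\end{lemma}
\begin{proof}
Let $\gamma'<\gamma$, and put $r=\gamma'/\gamma$ and $\kappa=r+(1-r)/q$. Take a tree that attains $G_d(\gamma')$, and let $\nu_v$ be the law of node $v$. We adapt the tree to strength $\gamma$.

Give each leaf the law $r\nu_v+(1-r)u$. At each internal node other than the root, keep the gate's value with probability $\kappa$. Otherwise replace it by a symbol $a$ drawn with probability $(1-\nu_v(a))/(q-1)$. By induction from the leaves, each such node now has law $r\nu_v+(1-r)u$, so all received symbols have the same laws as before.

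Forcing a gate's value to be $a$ formerly gave the received law $\gamma'e_a$ plus a term independent of $a$. It now gives $\gamma\kappa e_a$ plus such a term, and for a leaf it gives $\gamma e_a$ plus such a term. Each edge thus multiplies the oscillations by an extra factor of at least $\kappa/r>1$. By Lemma~\ref{lem:gain}, $\Lambda(\gamma)\ge(\kappa/r)\Lambda(\gamma')$. A chain of copying gates shows that $\Lambda(\gamma')\ge\gamma'>0$.
\end{proof}

\begin{lemma}\label{lem:output}
If there is an amplifier, then $q$-ary computation is possible.
\end{lemma}
\begin{proof}
We use the notation of Appendix~\ref{pf:compute}. For now, allow coins and a leaf with the uniform law $u$. A node of bias $p_0$ is available by Lemma~\ref{lem:affine}.

Let $1\le j\le q-1$. A comparison gate receives indicators $X$ and $X'$ from nodes of biases $p_j$ and $p_0$, and outputs $X-X'$, encoded by three distinct symbols. After the noise, $+1$ and $-1$ have probabilities $\pi_+$ and $\pi_-$ with $\pi_+-\pi_-=\gamma\beta(p_j-p_0)$.

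A transfer gate receives this symbol and a second symbol $Y$. It outputs $j$ if it receives $(+1,0)$, outputs $0$ if it receives $(-1,j)$, and outputs $Y$ otherwise. If $Y$ has law $z$, the gate's value has law
\[
 z+\big(\pi_+z(0)-\pi_-z(j)\big)(e_j-e_0).
\]
Start from the uniform leaf and chain the transfer gates for $j=1,\dots,q-1$. The output law is a polynomial function $\Theta(p_1,\dots,p_{q-1})$, and it equals $u$ when every $p_j=p_0$. Only the $j$th transfer gate affects the probability of symbol $j$, apart from the noise. So the Jacobian of $(\Theta(1),\dots,\Theta(q-1))$ at this point is triangular with nonzero diagonal. For each $b\in[q]$, choose a vector $v^b$ that the derivative of $\Theta$ sends to $e_b-u$.

Given $f$, each indicator $\mathbf 1\{f=b\}$ is a Boolean function of the bits $\mathbf 1\{x_i=a\}$. By Appendix~\ref{pf:compute}, we can produce it as a bias $y_b$ within $\rho$ of the corresponding logical state. Use Lemma~\ref{lem:poly} to feed the chain with
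\[
 p_j=p_0+\zeta\sum_bv^b_j\,x(y_b)+O(\zeta^2).
\]
If the $y_b$ were exactly the logical states, the output law would be $u+\zeta(e_{f(x)}-u)+O(\zeta^2)$. Fix $\zeta>0$ so small that the correct symbol has probability greater than $1/q$ in each of the $q$ cases.

This last stage is one finite formula, independent of $f$. By continuity, a fixed positive advantage survives when $\rho$ is small, the coins are replaced using Lemma~\ref{lem:coins}, and the uniform leaf is replaced by a long chain of copying gates applied to a constant.
\end{proof}

\paragraph{Part 1.} Let $\gamma^*=\inf\{\gamma:\Lambda(\gamma)>1\}$. Under \eqref{eq:example}, the tree of Section~\ref{sec:example} gives $G_d\ge(2\gamma(1-m))^d$ with $2\gamma(1-m)>1$. Hence $\gamma^*<1$. Part~2 will show that $\gamma^*>0$.

By Lemma~\ref{lem:monotone}, $\Lambda>1$ above $\gamma^*$ and $\Lambda<1$ below it. Theorem~\ref{thm:equiv} and Lemma~\ref{lem:output} give every claim except the impossibility of $q$-ary computation below $\gamma^*$. For that, take the sum modulo $q$ of $k^d$ variables, and vary a variable that occurs only at depth $d$ or more. The correct output runs through all $q$ symbols, while each output probability changes by at most $G_d$. On some input the success probability is therefore at most $1/q+G_d$, and $G_d\to0$.

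\paragraph{Part 2.} With $w=(1-\gamma)/q$, the expression maximized in \eqref{eq:eta} is, for $a\ne a'$,
\[
 \frac{p(1-p)\gamma^2(2w+\gamma)}{w^2+w\gamma+\gamma^2p(1-p)}.
\]
It is largest at $p=1/2$, so
\[
 \eta=\frac{\gamma^2}{\gamma+2(1-\gamma)/q},\qquad \tfrac13\min\{\gamma,q\gamma^2\}\le\eta\le\min\{\gamma,q\gamma^2\}.
\]
By Theorem~\ref{thm:fanin}, Part~1, and continuity, $1\le k\eta\le8$ at $\gamma=\gamma^*$. This proves the claim and also shows that $\gamma^*\ge1/k$.

\paragraph{Part 3.} First let $k/q\to\infty$, and put $\gamma=\sqrt{t/(qk)}$ for a fixed $t>0$. Then $k\eta\to t/2$, and the likelihood ratios are at most $1+\delta$ with $\delta=q\gamma/(1-\gamma)\to0$. By Theorem~\ref{thm:fanin}, the pair $(W,k)$ is eventually reliable if $t>\pi$, and eventually not reliable if $t<\pi$.

Now let $q/k\to\infty$. Since $\gamma^*\ge1/k$, it suffices to show that eventually $\Lambda>1$ at $\gamma=t/k$, for each fixed $t\in(1,2)$. Give the symbols the values $+1,-1,0$ as in Section~\ref{sec:example}, and use the gate that outputs the sign of the sum $T$ of its $k$ inputs. Let each received symbol take each of the values $\pm1$ with probability $m$. The gate followed by the noise preserves these probabilities if
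\begin{equation}\label{eq:fixed}
 2m=\frac{2(1-\gamma)}{q}+\gamma\Pr(T\ne0).
\end{equation}
The intermediate value theorem gives a solution $m\in(0,1/2)$.

By symmetry, the conditional mean of $\sgn T$ given that one input has value $y$ is $y\,\E|T|/(2km)$. Take the complete tree of these gates, with leaves distributed as the gate's value and with the test $(1+\text{value})/2$. It shows that $G_d\ge(\gamma\,\E|T|/(2m))^d$. Since $\E|T|\ge\Pr(T\ne0)+\Pr(|T|\ge2)$, equation \eqref{eq:fixed} gives $\Lambda>1$ as soon as
\begin{equation}\label{eq:need}
 \gamma\Pr(|T|\ge2)>2/q.
\end{equation}

It remains to bound $m$. We have $\Pr(T\ne0)\ge2km(1-2m)^{k-1}\ge2km(1-2km)$. Substituting into \eqref{eq:fixed} gives $2km\ge1-1/t$. Equation \eqref{eq:fixed} also gives $2m\le2/q+t/k$, which is at most $2/k$ when $q/k$ is large. In that case $(1-2m)^{k-2}\ge e^{-2}$, and
\[
 \Pr(|T|\ge2)\ge k(k-1)m^2(1-2m)^{k-2}\ge\frac{(1-1/t)^2}{8e^2}.
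\]
As $\gamma=t/k$, condition \eqref{eq:need} holds once $q/k$ is large enough. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:plurality}}\label{pf:plurality}

The hypothesis says that $\gamma C_{q,k}>1$. For small $c>0$, a randomized one-input gate turns a leaf of bias $p$ into a node with law $u+c(p-\frac12)(e_0-u)$. Follow such gates by a plurality tree of depth $d$. At $p=1/2$ every law in that tree is uniform, and each level multiplies the derivative in $p$ by $\gamma C_{q,k}$.

Finish with a one-input gate that, on receiving $Y$, outputs $a_1$ with probability $\frac12(1+\mathbf 1\{Y=0\}-1/q)$ and $a_0$ otherwise. Then $h(1/2)=1/2$, and $h'(1/2)$ is a positive constant times $(\gamma C_{q,k})^d$. For large $d$ this is an amplifier whose only randomized gates have one input. The proofs of Proposition~\ref{prop:compute} and Lemma~\ref{lem:output} use deterministic versions of the amplifier's gates, and every other gate they introduce has at most two inputs. \hfill$\blacksquare$

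\end{document}
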